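\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Boundedness and sharp decay below the critical mass in the fully parabolic Keller--Segel system in $\R^2$ with one or several species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the fully parabolic Keller--Segel system in $\R^2$, a mass below $8\pi/\chi$ is known to give a global solution. Does this solution stay bounded, and does it decay? Earlier answers needed radial symmetry, smallness, or a restriction on the relaxation time of the chemical. We remove these conditions. At all times the density lies between two heat flows of its initial datum, so it decays like $1/t$. The result holds for every relaxation time and degradation rate, for measure data, and for any number of species in the whole subcritical region.
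\end{abstract}

\section{Introduction}

Chemotaxis is the motion of cells along the gradient of a chemical. When the cells release the chemical themselves, as slime mould amoebae do, this motion competes with diffusion and may gather the population into small clusters. The model of E.~F.~Keller and L.~A.~Segel \cite{KS} reads
\begin{equation}\label{ks}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v),\qquad \tau v_t=\Delta v-\lambda v+u,\qquad x\in\R^2,\ t>0 .
\end{equation}
Here $u$ is the density of cells, $v$ the concentration of the chemical, $\chi>0$ the sensitivity, $\tau>0$ the relaxation time and $\lambda\ge0$ the degradation rate. As in the parabolic-elliptic case $\tau=0$ \cite{BDP}, the critical mass is $8\pi/\chi$. Above it some solutions blow up in finite time \cite{Mi2}. Up to it, the works of V.~Calvez and L.~Corrias \cite{CC}, N.~Mizoguchi \cite{Mi1} and T.~Hosono \cite{Ho1} give the following.

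\begin{theorem}\label{known}
Let $\chi=\tau=1$ and $\lambda\ge0$. If $u_0,v_0\in L^1(\R^2)$ are non-negative, $\nabla v_0\in L^2(\R^2)$ and $\int u_0\le8\pi$, then the solution of \eqref{ks} is global in time.
\end{theorem}

The estimates behind this theorem deteriorate as $t\to\infty$. In a bounded domain the free energy is bounded below for subcritical mass, which yields a uniform bound \cite{NSY}. In the plane, the free energy of a spreading solution tends to $-\infty$. For $\tau=\lambda=0$ one recovers a Lyapunov functional in self-similar variables \cite{BDP}, but none is known for $\tau>0$. This leaves a basic question. \textit{Does every solution with subcritical mass remain bounded, and does it spread at the rate of the heat equation?}

Several partial answers exist. T.~Nagai, R.~Syukuinn and M.~Umesako \cite{NSU} showed, for $\lambda>0$, that a solution which is assumed to be bounded behaves like the heat kernel. Decaying solutions were constructed in \cite{BGK,CEM} for data that are small in terms of $\tau$, and stability of the self-similar solution was obtained in \cite{CM} for small $\tau$. The closest result we know is the recent one of Hosono \cite{Ho2}, who proved boundedness for all masses below $8\pi$ when the solution is \emph{radially symmetric}.\bigskip

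The question also makes sense for several species which share one chemical \cite{W}:
\begin{equation}\label{s}
\left.\begin{array}{l}
\partial_tu_i=\mu_i\Delta u_i-\chi_i\nabla\cdot(u_i\nabla v),\qquad i\in I=\{1,\dots,n\},\\[2pt]
\tau\partial_tv=\Delta v-\lambda v+\rho,\qquad \rho=u_1+\dots+u_n ,
\end{array}\right\}
\end{equation}
with $\mu_i,\chi_i>0$. Put $\alpha_i=\mu_i/\chi_i$. The masses $\theta_i=\int u_i>0$ are called \emph{subcritical} if
\begin{equation}\label{sub}
\Big(\sum_{i\in J}\theta_i\Big)^2<8\pi\sum_{i\in J}\alpha_i\theta_i\qquad\text{for all }\emptyset\ne J\subseteq I .
\end{equation}
For $n=2$ and $\tau=\lambda=0$, E.~Espejo, K.~Vilches and C.~Conca \cite{EVC} proved global existence in this region. Their idea is to insert auxiliary parameters in the free energy so that the logarithmic Hardy--Littlewood--Sobolev (HLS) inequality for systems of I.~Shafrir and G.~Wolansky \cite{SW} becomes applicable, while a positive part of each entropy is left over. More species were treated in \cite{HT,KW} for $\tau=0$, with $L^2$ decay in \cite{HT}. Global existence for $\tau>0$ was studied in \cite{Lin}.

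In this paper we answer the question affirmatively for \eqref{s}, and so for \eqref{ks}. Let $g_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. We show in Theorem \ref{main} that \eqref{sub} implies
\begin{equation}\label{intro}
\frac1C\,g_{t/C}*u_{i0}\le u_i(\cdot,t)\le C\,g_{Ct}*u_{i0}\qquad\text{for all }t>0 .
\end{equation}
No symmetry, moment or entropy condition is imposed, and the $u_{i0}$ may be measures. The constant depends on $u_{i0}$ only through the masses, and it is independent of $\lambda$. The theorem also covers arbitrary total mass, for a time determined by the size of the discs on which the data are subcritical. For $\tau=0$ and one species, measure data were treated in \cite{BM}.\bigskip

Our method is to replace the large-time problem by a smoothing estimate which does not see the initial entropy; scaling then gives the decay. We use a truncated free energy $E$, with dissipation $D$, and prove two inequalities. The first says that $E$ controls the entropy. It comes from the idea of \cite{EVC}, applied in each square of a grid. The second is $E\le C(1+\sqrt D)$. Together they give $E'\le-cE^2+C$, and hence a bound at positive times that is independent of the initial value of $E$.

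The entropy $(1+u)\log(1+u)$ is taken from \cite{Na,Mi1}, and the symmetrization of the interaction against a localized test function from \cite{SS}. Inequalities which bound $-E$ in terms of $D$ for radial functions are a known route to blow-up \cite{Wi,MLL}. Ours bounds $+E$, and needs subcritical masses instead of symmetry.

\section{Preliminaries}

Integrals without a domain are over $\R^2$, and $B(a,r)$ is the open disc. We suppose throughout that the $u_{i0}$ are finite non-negative measures and $v_0$ is a tempered distribution, with
\begin{equation}\label{data}
\sum_iu_{i0}(\R^2)\le M,\qquad \sup_{\sigma>0}\sqrt\sigma\,\|\nabla g_\sigma*v_0\|_\infty\le K .
\end{equation}
Such a $K$ exists if $\nabla v_0\in L^2$, if $v_0\in L^\infty$, or if $|\nabla v_0|\le C/|x|$. The constants $C,c>0$ depend only on $n,\mu_i,\chi_i,\tau,M,K$ and on the number $\delta$ introduced below. They do not depend on $\lambda$.

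A \emph{solution on $(0,T)$} consists of non-negative functions $u_i\in L^\infty_{loc}((0,T);L^\infty)$ which are narrowly continuous on $[0,T)$ as finite measures, start from $u_{i0}$, and satisfy the first line of \eqref{s} in the sense of distributions, with
\begin{equation}\label{duh}
\nabla v(t)=e^{-\lambda t/\tau}\nabla g_{t/\tau}*v_0+\int_0^{t/\tau}e^{-\lambda\sigma}\,\nabla g_\sigma*\rho(t-\tau\sigma)\,d\sigma .
\end{equation}
This class contains the solutions of Theorem \ref{known}. We have
\begin{equation}\label{heat}
\|\nabla g_\sigma*f\|_\infty\le C\min\{\sigma^{-1/2}\|f\|_\infty,\ \sigma^{-3/2}\|f\|_1\}.
\end{equation}
By \eqref{duh} and \eqref{heat}, the drift $\nabla v$ is bounded on compact subintervals of $(0,T)$. Linear parabolic theory \cite{LSU} then shows that the masses are conserved, that $\nabla v\in C((0,T);L^\infty)$, and that $u_i$ is locally H\"older continuous and belongs to $L^2_{loc}((0,T);H^1)\cap H^1_{loc}((0,T);H^{-1})$. Splitting \eqref{duh} at $\sigma=h/\tau$ gives
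\begin{equation}\label{grad}
\|\nabla v(t)\|_\infty\le Ch^{-1/2}+C\sup_{t-h\le s\le t}\|\rho(s)\|_\infty^{1/2},\qquad0<h<t .
\end{equation}
If $u_{i0}\in L^1\cap L^\infty$ and $\nabla v_0\in L^\infty$, the contraction principle gives a local solution. The same argument continues any solution as long as $\|\rho\|_\infty$ stays bounded. Finally, the scaling
\begin{equation}\label{scale}
u_i^\ell(x,t)=\ell^2u_i(\ell x,\ell^2t),\qquad v^\ell(x,t)=v(\ell x,\ell^2t)
\end{equation}
preserves solutions, masses and $K$, and changes $\lambda$ into $\ell^2\lambda$.\bigskip

Let us now find the free energy. We separate the short range part of the chemical by setting $\kappa=\lambda+1$ and
\[
z(t)=\int_0^{t/\tau}e^{-\kappa\sigma}g_\sigma*\rho(t-\tau\sigma)\,d\sigma,\qquad b=\nabla v-\nabla z .
\]
Then $\tau z_t=\Delta z-\kappa z+\rho$. By maximal regularity, $z\in H^1_{loc}((0,T);L^2)\cap L^2_{loc}((0,T);H^2)$. The functions $e^{-\sigma}\sigma^{-1/2}$ and $(1-e^{-\sigma})\sigma^{-3/2}$ are integrable on $(0,\infty)$, so
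\begin{equation}\label{zb}
z\ge0,\qquad\|z(t)\|_2\le C,\qquad\text{and}\qquad\|b(t)\|_\infty\le C\ \text{ for }t\ge1 .
\end{equation}
With $\Phi(s)=(1+s)\log(1+s)-s$ and $A_i=\alpha_i\nabla u_i-u_i\nabla z$, define
\begin{align*}
E&=\sum_i\alpha_i\int\Phi(u_i)-\int\rho z+\frac12\int\big(|\nabla z|^2+\kappa z^2\big),\\
D&=\sum_i\int\frac{|A_i|^2}{1+u_i}+\|\tau z_t\|_2^2,\qquad\qquad S=\sum_i\alpha_i\int u_i\log(1+u_i).
\end{align*}
Note that $S-C\le\sum_i\alpha_i\int\Phi(u_i)\le S$. We have
\[
\partial_tu_i=\chi_i\nabla\cdot(A_i-u_ib),\qquad\nabla\big(\alpha_i\log(1+u_i)-z\big)=\frac{A_i-\nabla z}{1+u_i}.
\]
The regularity stated above makes $E$ locally absolutely continuous, and
\[
E'=-\sum_i\chi_i\int\frac{(A_i-u_ib)\cdot(A_i-\nabla z)}{1+u_i}-\tau\|z_t\|_2^2 .
\]
Since $(A-p)\cdot(A-q)\ge\frac12(|A|^2-|p|^2-|q|^2)$, it follows from \eqref{zb} that
\begin{equation}\label{energy}
E'+cD\le C\big(1+\|\nabla z\|_2^2\big)\qquad\text{for a.e. }t\ge1 .
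\end{equation}
We denote by $G_\kappa=\int_0^\infty e^{-\kappa\sigma}g_\sigma\,d\sigma$ the kernel of $(\kappa-\Delta)^{-1}$. For $\kappa\ge1$ this formula gives
\begin{equation}\label{G}
0<G_\kappa\le G_1\le\frac1{2\pi}\log^+\frac1{|x|}+C,\qquad\nabla G_\kappa(x)=-k(x)\frac{x}{2\pi|x|^2},
\end{equation}
where $k$ is radial and $0<k\le1$.\bigskip

To measure the distance to the critical surface, let $0<\delta<1$ and
\[
\K_\delta=\Big\{m\in[0,\infty)^n:\ \Big(\sum_{i\in J}m_i\Big)^2\le8\pi(1-\delta)\sum_{i\in J}\alpha_im_i\ \text{ for all }J\subseteq I\Big\}.
\]
Condition \eqref{sub} means that $\theta\in\K_\delta$ for some $\delta$. We say that $u=(u_i)$ is \emph{$\delta$-subcritical at scale $R$} if the vector of its masses in $B(a,R)$ belongs to $\K_\delta$ for every $a\in\R^2$. For $R=\infty$ this refers to the total masses. Put $\alpha_*=\min_i\alpha_i$.

\begin{lemma}\label{K}
The set $\K_\delta$ is compact and convex. If $m\in\K_\delta$ and $0\le m'\le m$ componentwise, then $m'\in\K_\delta$. There is $\eta>0$ such that $\K_\delta+[0,\eta]^n\subset\K_{\delta/2}$.
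\end{lemma}

\begin{proof}
Compactness and convexity are clear. Every vertex of the box $[0,m]$ lies in $\K_\delta$, hence so does the box. Let $m\in\K_\delta$, $e\in[0,\eta]^n$, $s=\sum_Jm_i$ and $s'=\sum_J(m_i+e_i)$. If $s'\le4\pi\alpha_*$, the inequality required of $m+e$ for $J$ holds at once. Otherwise, for small $\eta$, we have $s\ge2\pi\alpha_*$ and $s'^2-s^2\le C\eta\le4\pi\delta\sum_J\alpha_im_i$, which again gives it.
\end{proof}

We rely on two results from the literature. The first is the following case of the inequality of Shafrir and Wolansky.

\begin{theorem}[Logarithmic HLS inequality for systems]\label{HLS}
Let $(a_{ij})$ be a symmetric matrix with positive entries, and let $M_i>0$. Suppose that $8\pi\sum_{i\in J}M_i-\sum_{i,j\in J}a_{ij}M_iM_j$ is non-negative for all $J\subseteq I$ and vanishes for $J=I$. Then
\[
\sum_i\int\rho_i\log\rho_i+\frac1{4\pi}\sum_{i,j}a_{ij}\iint\rho_i(x)\rho_j(y)\log|x-y|\,dxdy
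\]
is bounded below over all $\rho_i\ge0$ with $\int\rho_i=M_i$ and $\int\rho_i\big(|\log\rho_i|+\log(1+|x|^2)\big)<\infty$.
\end{theorem}

\begin{proof}
See \cite[Theorem 4]{SW}.
\end{proof}

The second is Aronson's estimate \cite{Ar} for the linear equation
\begin{equation}\label{lin}
f_t=\mu\Delta f-\nabla\cdot(f\,\mathbf b).
\end{equation}
If $|\mathbf b|\le B/r$ on $\R^2\times[s,s+r^2]$, then its fundamental solution $p$ satisfies
\begin{equation}\label{aron}
L^{-1}g_{r^2/L}(x-y)\le p(x,s+r^2;y,s)\le L\,g_{Lr^2}(x-y),\qquad L=L(\mu,B).
\end{equation}
We need a version in which the drift is singular at $t=0$.

\begin{lemma}\label{gauss}
Let $f\ge0$, $f\in L^\infty_{loc}((0,T);L^1\cap L^\infty)$, solve \eqref{lin} with $|\mathbf b|\le B/\sqrt t$, and let $f(t)\to f_0$ narrowly as $t\to0$. Then $L^{-1}g_{t/L}*f_0\le f(t)\le Lg_{Lt}*f_0$ for $0<t<T$, with $L=L(\mu,B)$.
\end{lemma}

\begin{proof}
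We may assume that $f$ has mass one. Fix $0<s<t/2$. After time $s$, $f$ is the law of the diffusion $dX=\mathbf b\,dt+\sqrt{2\mu}\,dW$ started with law $f(s)$. Thus $f(x,t)=\mathbb E\,p(x,t;X_{t/2},t/2)$, where
\[
X_{t/2}=Y+Z,\qquad Y=X_s+\sqrt{2\mu}\,(W_{t/2}-W_s),\qquad|Z|\le2B\sqrt t .
\]
Apply \eqref{aron} on $[t/2,t]$ and use $\frac12|\xi|^2-|Z|^2\le|\xi-Z|^2\le2|\xi|^2+2|Z|^2$. We get
\[
L^{-1}\,\mathbb E\,g_{t/L}(x-Y)\le f(x,t)\le L\,\mathbb E\,g_{Lt}(x-Y).
\]
The law of $Y$ is $g_{\mu(t/2-s)}*f(s)$. Let $s\to0$ and enlarge $L$.
\end{proof}

\section{Boundedness and decay}

We begin with the two inequalities for $E$. The first follows the plan of \cite{EVC}. Theorem \ref{HLS} applies only on a critical surface, so we lower the weights $\alpha_i$ until that surface passes through the given masses. What has been removed from the weights then controls the entropy. With $n$ species, the new weights are found by a standard argument for convex games \cite{Sh}.

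\begin{lemma}[Choice of the auxiliary parameters]\label{beta}
Let $\theta\in\K_\delta$ have positive entries. There are $0<\beta_i\le(1-\delta)\alpha_i$ such that
\[
\Lambda_J:=8\pi\sum_{i\in J}\beta_i\theta_i-\Big(\sum_{i\in J}\theta_i\Big)^2\ge0\quad\text{for all }J\subseteq I,\qquad\Lambda_I=0 .
\]
\end{lemma}

\begin{proof}
The vectors $\beta\le(1-\delta)\alpha$ for which all $\Lambda_J\ge0$ form a non-empty compact set, on which $\beta_i\ge\theta_i/8\pi$. Take one that minimizes $\sum_i\beta_i$. Each $i$ belongs to some $J$ with $\Lambda_J=0$, since otherwise $\beta_i$ could be lowered. Moreover
\[
\Lambda_{J\cup J'}+\Lambda_{J\cap J'}=\Lambda_J+\Lambda_{J'}-2\Big(\sum_{J\setminus J'}\theta_i\Big)\Big(\sum_{J'\setminus J}\theta_i\Big).
\]
Hence the sets with $\Lambda_J=0$ are closed under unions, and $\Lambda_I=0$.
\end{proof}

\begin{lemma}[Lower bound for the free energy]\label{lower}
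At any time at which $u$ is $\delta$-subcritical at scale $1$,
\[
E\ge c\big(S+\|\nabla z\|_2^2\big)-C .
\]
\end{lemma}

\begin{proof}
For a unit square $Q$, let $m_Q=\int_Q\rho$ and
\[
P_Q=\frac1{4\pi}\iint_{Q\times Q}\rho(x)\rho(y)\log^+\frac1{|x-y|}\,dxdy,\qquad S_Q=\sum_i\alpha_i\int_Qu_i\log(1+u_i).
\]
We claim that
\begin{equation}\label{square}
P_Q\le(1-\delta/2)S_Q+Cm_Q .
\end{equation}
Suppose first that $m_Q\le2\pi\alpha_*$. The inequality $as\le s\log(1+s)+e^a$ gives, for every $x$,
\[
\int_Qu_i(y)\log^+\frac1{|x-y|}\,dy\le\int_Qu_i\log(1+u_i)+C .
\]
Therefore $P_Q\le\frac12S_Q+Cm_Q$, and \eqref{square} holds.

Suppose now that $m_Q>2\pi\alpha_*$, and let $m_i=\int_Qu_i$. By Lemma \ref{K} we have $m\le\theta$ for some $\theta$ in the finite set $\K_{\delta/2}\cap\{\eta,2\eta,\dots\}^n$. Take $\beta_i\le(1-\delta/2)\alpha_i$ from Lemma \ref{beta} for this $\theta$. Put $f_i=(u_i+\theta_i-m_i)1_Q$ and $f=\sum_if_i$. Theorem \ref{HLS} applies to $\rho_i=\beta_if_i$, with $M_i=\beta_i\theta_i$ and $a_{ij}=1/(\beta_i\beta_j)$. Since $\log^+(1/|x-y|)\le\log(\sqrt2/|x-y|)$ on $Q\times Q$, we obtain
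\[
P_Q\le\frac1{4\pi}\iint f(x)f(y)\log\frac{\sqrt2}{|x-y|}\,dxdy\le\sum_i\beta_i\int f_i\log f_i+C\le(1-\delta/2)S_Q+C .
\]
The constant is uniform because only finitely many $\theta$ occur. As $m_Q$ is bounded below, this proves \eqref{square}.

Sum \eqref{square} over the squares of a unit grid, and average over the translations of the grid. Two points $x,y$ fall in different squares with probability at most $2|x-y|$, and $r\log^+(1/r)$ is bounded. Together with \eqref{G}, this gives
\[
\frac12\int\rho\,(G_\kappa*\rho)\le(1-\delta/2)S+C .
\]
Finally, with $\gamma=1-\delta/4$, the Cauchy--Schwarz inequality yields
\[
\int\rho z\le\frac\gamma2\int\big(|\nabla z|^2+\kappa z^2\big)+\frac1{2\gamma}\int\rho\,(G_\kappa*\rho).
\]
The lemma follows, because $\gamma<1$ and $(1-\delta/2)/\gamma<1$.
\end{proof}

The second inequality says that a subcritical population cannot concentrate without dissipating energy quickly.

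\begin{lemma}[Upper bound for the free energy]\label{upper}
At almost every time at which $u$ is $\delta$-subcritical at scale $1$,
\[
E\le C\big(1+\sqrt D\big).
\]
\end{lemma}

\begin{proof}
We fix a time at which $u_i\in H^1$, $z\in H^2$ and $D<\infty$. Write
\begin{equation}\label{w}
z=G_\kappa*\rho+w,\qquad w=-G_\kappa*(\tau z_t),\qquad\text{so that}\quad\|w\|_{H^2}\le C\sqrt D .
\end{equation}
Let $N=\|G_1*\rho\|_\infty$, which is finite. The main task is to prove that
\begin{equation}\label{N}
N\le C\log(2+D).
\end{equation}

Fix $a\in\R^2$ and $0<r\le1$. Put $m_i(r)=\int_{B(a,r)}u_i$, $m(r)=\sum_im_i(r)$ and
\[
e(r)=\int_{|y-a|\ge r}\frac r{|y-a|}\,\rho(y)\,dy,\qquad\text{so that}\quad\int_0^\infty e(r)\frac{dr}r\le M .
\]
Let $X(x)=(x-a)\zeta(|x-a|/r)$, where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. We multiply the identity
\[
\sum_i\alpha_i\nabla u_i=\rho\,\nabla G_\kappa*\rho+\rho\nabla w+\sum_iA_i
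\]
by $X$ and integrate. After symmetrizing the first term on the right by means of \eqref{G}, we find
\begin{equation}\label{poho}
\sum_i\alpha_i\int u_i\,\nabla\cdot X-\frac1{4\pi}\iint H(x,y)\rho(x)\rho(y)\,dxdy=-\int X\cdot\Big(\rho\nabla w+\sum_iA_i\Big),
\end{equation}
where
\[
H(x,y)=k(x-y)\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
If both points lie in $B(a,r)$, then $H\le1$. Otherwise let $d=\max\{|x-a|,|y-a|\}\ge r$. In this case $|H|\le Cr/d$. Indeed, for $d\le4r$ this follows from $|\nabla X|\le C$. For $d>4r$, the field $X$ vanishes at the farther point, and $|x-y|\ge d/2$ unless it vanishes at both points.

Since $\nabla\cdot X=2$ in $B(a,r)$, the left side of \eqref{poho} is at least
\[
2\sum_i\alpha_im_i(r)-\frac{m(r)^2}{4\pi}-Ce(r)\ \ge\ 2\delta\alpha_*\,m(r)-Ce(r).
\]
Here we have used $(m_i(r))_i\in\K_\delta$. For the right side of \eqref{poho}, note that $|X|\le2r$, that
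\[
\int_{B(a,2)}|A_i|\le(4\pi+M)^{1/2}\sqrt D,
\]
and that, by the duality between $H^{-1}$ and $H^1$ and by \eqref{w},
\[
\int\rho|\nabla w|\le\Big(\int\rho\,(G_1*\rho)\Big)^{1/2}\big\||\nabla w|\big\|_{H^1}\le C\sqrt{ND}.
\]
We have shown that
\[
m(r)\le Ce(r)+Cr\sqrt{(1+N)D}\qquad\text{for }0<r\le1 .
\]
Use this bound for $r<(2+D)^{-1}$, and $m(r)\le M$ for larger $r$. By \eqref{G},
\[
G_1*\rho(a)\le C+\frac1{2\pi}\int_0^1m(r)\frac{dr}r\le C+C\sqrt{1+N}+C\log(2+D).
\]
Taking the supremum over $a$ proves \eqref{N}. From \eqref{w} and $H^2\subset L^\infty$ we deduce
\begin{equation}\label{zinf}
\|z\|_\infty\le C\big(1+\sqrt D\big).
\end{equation}

Next we bound the entropy. The function $f_i=u_ie^{-z/\alpha_i}$ satisfies $0\le f_i\le u_i$ and $\alpha_i|\nabla f_i|\le|A_i|$. On a unit square $Q$, the embedding $W^{1,1}(Q)\subset L^2(Q)$ gives
\[
\int_Qf_i^2\le C\Big(\int_Q|A_i|\Big)^2+C\Big(\int_Qu_i\Big)^2\le C\int_Q\frac{|A_i|^2}{1+u_i}+C\int_Qu_i .
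\]
Summing over a grid, we get $\|u_i\|_2^2\le C(1+D)e^{2\|z\|_\infty/\alpha_i}$. By Jensen's inequality and \eqref{zinf},
\[
\int u_i\log(1+u_i)\le M\log\big(1+\|u_i\|_2^2/M\big)\le C\big(1+\sqrt D\big).
\]
Finally, $\int(|\nabla z|^2+\kappa z^2)=\int\rho z-\int\tau z_tz$. Using \eqref{zb} we conclude that
\[
E\le S-\frac12\int\rho z-\frac12\int\tau z_tz\le C\big(1+\sqrt D\big).
\]
\end{proof}

\begin{theorem}[Universal bound for the entropy]\label{entropy}
Consider a solution on $(0,T)$, $T>4$, which is $\delta$-subcritical at scale $1$ for all $t\in[1,4]$. Then $S(t)\le C$ for all $t\in[2,4]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lower} we can add a constant to $E$ so that the resulting function $Y$ satisfies $Y\ge1+c(S+\|\nabla z\|_2^2)$ on $[1,4]$. Lemma \ref{upper} gives $D\ge cY^2-1$ almost everywhere. Hence \eqref{energy} implies
\[
Y'\le-cY^2+C\qquad\text{a.e. in }(1,4).
\]
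It follows that $Y(t)\le C+C/(t-1)$, whatever the value of $Y(1)$.
\end{proof}

We can now state the main result.

\begin{theorem}[Gaussian bounds]\label{main}
There are positive constants $c_0,C_*,C$, depending only on $n,\mu_i,\chi_i,\tau,\delta,M,K$, with the following property. Let $\lambda\ge0$ and $0<R\le\infty$. Assume \eqref{data}, and let $(u_{i0})$ be $\delta$-subcritical at scale $R$. Set
\[
T_R=\infty\quad\text{if }R=\infty\text{ or }\lambda R^2\ge C_*,\qquad\qquad T_R=c_0R^2\quad\text{otherwise}.
\]
Then system \eqref{s} has a solution on $(0,T_R)$. Every solution with these data can be continued to $(0,T_R)$, and there it satisfies
\begin{equation}\label{bounds}
\|\nabla v(t)\|_\infty\le\frac C{\sqrt t},\qquad\frac1C\,g_{t/C}*u_{i0}\le u_i(t)\le C\,g_{Ct}*u_{i0}.
\end{equation}
\end{theorem}

Some comments may help before the proof.

\begin{itemize}
\item The case $R=\infty$ is \eqref{intro}. Under \eqref{sub} it gives, for all $t>0$,
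\[
\|u_i(t)\|_\infty\le C\min\{\|u_{i0}\|_\infty,\ \theta_i/t\}.
\]
The lower bound in \eqref{bounds} shows that the rate $1/t$ is optimal.

\item The inequality in \eqref{sub} has to be strict. For $n=1$, $\mu_1=\chi_1=1$, $\lambda=0$ and any $\tau$, the pair $u=8(1+|x|^2)^{-2}$, $v=-2\log(1+|x|^2)$ is a steady solution of mass $8\pi$ which satisfies \eqref{data}.

\item For finite $R$ the total mass is arbitrary. For instance, with one species the theorem gives a local solution for every finite measure whose atoms are all smaller than $8\pi\alpha_1$. If $\lambda>0$, it gives global decaying solutions for any number of subcritical clusters, provided they are far enough apart.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
The proof has five steps. In the first four, $(u,v)$ is any solution on an interval $(0,T)$.

Step 1. \textit{From the entropy to the drift.} We show that, under the hypotheses of Theorem \ref{entropy}, $\|\nabla v(4)\|_\infty\le C$. Separating the sets where $u_i\le1/r$ and $u_i>1/r$, that theorem gives
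\[
\int_{B(a,r)}\rho(t)\le\omega(r):=Cr+\frac C{\log(1+1/r)}\qquad\text{for }a\in\R^2,\ t\in[2,4].
\]
The function $\omega$ is increasing and $\omega(0^+)=0$. Define
\[
B=\sup_{2<t\le4}\sqrt{t-2}\,\|\nabla v(t)\|_\infty<\infty .
\]
For $s\in(2,4]$ let $r=\sqrt{s-2}/(2(1+B))$. Then $r\le1/(1+B)$, and $|\nabla v|\le1/r$ on $\R^2\times[s-r^2,s]$. We apply the upper bound in \eqref{aron} to each species on this time interval, covering the plane by discs of radius $r$. This gives
\[
\|\rho(s)\|_\infty\le\frac{C\omega(r)}{r^2}\le\frac{C(1+B)^2}{s-2}\,\omega\Big(\frac1{1+B}\Big).
\]
Inserting this in \eqref{grad} with $h=(t-2)/2$, we obtain
\[
B\le C+C(1+B)\,\omega\Big(\frac1{1+B}\Big)^{1/2}.
\]
Since $\omega(0^+)=0$, this forces $B\le C$.

Step 2. \textit{Rescaling.} No constant so far depends on $\lambda$. We may therefore apply Step 1, with $\delta/2$ in place of $\delta$, to the solution \eqref{scale} with $\ell=\sqrt t/2$. We obtain a constant $C_1\ge1$ such that
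\begin{equation}\label{cond}
u\text{ is }\tfrac\delta2\text{-subcritical at scale }\tfrac{\sqrt t}2\text{ on }[\tfrac t4,t]\quad\Longrightarrow\quad\sqrt t\,\|\nabla v(t)\|_\infty\le C_1 .
\end{equation}
If $R=\infty$, the hypothesis of \eqref{cond} holds for all $t<T$, by conservation of mass and Lemma \ref{K}.

Step 3. \textit{Propagation of the local masses.} Let $R<\infty$. Take translates $\varphi_a$ of a smooth function with $1_{B(a,R/2)}\le\varphi_a\le1_{B(a,R)}$, $|\nabla\varphi_a|\le C/R$ and $|\Delta\varphi_a|\le C/R^2$. Put
\[
\Theta(t)=\sup_{a,i}\Big|\int\varphi_a\,u_i(t)-\int\varphi_a\,du_{i0}\Big| .
\]
Narrow convergence is uniform on uniformly bounded, uniformly Lipschitz families. Hence $\Theta$ is continuous on $[0,T)$, with $\Theta(0)=0$.

Let $\eta$ be as in Lemma \ref{K}, and suppose that $\Theta\le\eta$ on $[0,t]$ for some $t\le R^2$. Then $u$ is $\delta/2$-subcritical at scale $R/2$ on this interval, so \eqref{cond} applies at every time in $(0,t]$. Testing the equation with $\varphi_a$ gives
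\[
\Theta(t)\le C\Big(\frac t{R^2}+\frac{\sqrt t}R\Big).
\]
Choose $c_0<1$ so that the right side is at most $\eta/2$ for $t\le c_0R^2$. By continuity, $\Theta\le\eta$ and $\sqrt t\|\nabla v(t)\|_\infty\le C_1$ for all $t<T$ with $t\le c_0R^2$.

Step 4. \textit{Effect of the degradation.} Let $\lambda>0$, and suppose that $\sqrt s\|\nabla v(s)\|_\infty\le2C_1$ on $(0,t]$. Lemma \ref{gauss} gives $\|\rho(s)\|_\infty\le C/s$ there. We split \eqref{duh} at $\sigma=t/2\tau$, and use the first bound of \eqref{heat} for small $\sigma$ and the second for large $\sigma$. The result is
\begin{equation}\label{deg}
\sqrt t\,\|\nabla v(t)\|_\infty\le\frac C{\sqrt{\lambda t}}+Ce^{-\lambda t/2\tau}\le\frac{C_2}{\sqrt{\lambda t}} .
\end{equation}
Set $C_*=C_2^2/c_0$. If $\lambda R^2\ge C_*$ and $t\ge c_0R^2$, the right side of \eqref{deg} is at most $1$. By continuity, the bound $\sqrt t\|\nabla v(t)\|_\infty\le C_1$ then persists for all $t<T$.

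In every case we have proved the first estimate of \eqref{bounds} for $t<\min\{T,T_R\}$. The second follows from Lemma \ref{gauss}. In particular $\|\rho(t)\|_\infty\le C/t$, so the solution can be continued to $(0,T_R)$.

Step 5. \textit{Existence.} Replace the data by $g_\varepsilon*u_{i0}$ and $g_\varepsilon*v_0$. They still satisfy \eqref{data}. They are also $\delta$-subcritical at scale $R$, because $\K_\delta$ is closed and convex. The local theory and the previous steps give solutions $u^\varepsilon$ on $(0,T_R)$ which satisfy \eqref{bounds} uniformly in $\varepsilon$.

By interior H\"older estimates \cite{LSU}, a subsequence converges locally uniformly in $\R^2\times(0,T_R)$. The initial data are tight, so the upper bound in \eqref{bounds} improves this to convergence in $L^1\cap L^\infty$ at each $t>0$. Dominated convergence, with the bounds \eqref{heat}, lets us pass to the limit in \eqref{duh}, and then in the equations for $u_i^\varepsilon$. Finally, for $\varphi\in W^{2,\infty}(\R^2)$,
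\[
\Big|\int\varphi\,\big(u_i^\varepsilon(t)-u_i^\varepsilon(0)\big)\Big|\le C\|\varphi\|_{W^{2,\infty}}\big(t+\sqrt t\big).
\]
Hence the limit takes the initial data $u_{i0}$.
\end{proof}

These bounds also give information on the large-time profile. For one species, part (i) below is the conclusion of \cite{NSU}, now without the hypothesis of boundedness.

\begin{corollary}[Large-time behaviour]\label{large}
Assume \eqref{data} and \eqref{sub}, and let $(u,v)$ be a solution on $(0,\infty)$.
\begin{enumerate}
\item[(i)] If $\lambda>0$, then $t^{1-1/p}\|u_i(t)-\theta_i\,g_{\mu_it}\|_p\to0$ as $t\to\infty$, for $1\le p\le\infty$.
\item[(ii)] If $\lambda=0$ and $\nabla v_0\in L^2$, then every sequence $\ell\to\infty$ has a subsequence along which $u^\ell(t)$ converges in $L^1\cap L^\infty$ for every $t>0$. The limit is a solution with $v_0=0$ whose initial data are Dirac masses of weights $\theta_i$ at the origin.
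\end{enumerate}
\end{corollary}

\begin{proof}
(i) Here the constants may depend on $\lambda$. By \eqref{deg} and \eqref{bounds}, $\|u_i\nabla v(s)\|_p\le Cs^{-2+1/p}$ for $s\ge1$. In Duhamel's formula
\[
u_i(t)-g_{\mu_i(t-1)}*u_i(1)=-\chi_i\int_1^t\nabla g_{\mu_i(t-s)}*(u_i\nabla v)(s)\,ds,
\]
we use the $L^1$ norm of $u_i\nabla v$ for $s<t/2$ and its $L^p$ norm for $s>t/2$. The right side is then $O(t^{-3/2+1/p}\log t)$ in $L^p$. The claim follows from the asymptotics of the heat equation with integrable data.

(ii) The rescaled initial measures converge narrowly to the stated Dirac masses. Since $\nabla v_0\in L^2$, we have $\sqrt\sigma\|\nabla g_\sigma*v_0\|_\infty\to0$ as $\sigma\to\infty$. Thus the first term of \eqref{duh} for $v^\ell$ tends to zero uniformly in $x$, and locally uniformly in $t>0$. The compactness argument of Step 5 now applies to $u^\ell$.
\end{proof}

\section{Conclusions and open questions}

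The region \eqref{sub}, known as a region of global existence, is also one of diffusive behaviour for the fully parabolic system. Every solution in it obeys two-sided Gaussian bounds for all time. When $\lambda>0$, each species is asymptotic to a multiple of the heat kernel.

When $\lambda=0$ we have not proved convergence to a single self-similar profile. By Corollary \ref{large}(ii), this would follow if the solution starting from subcritical Dirac masses and $v_0=0$ were unique. Is it? For one species and $\tau=0$ the answer is yes \cite{BM}. For general $\tau$, even the self-similar solutions form a more complicated family, which contains masses above $8\pi/\chi$ when $\tau$ is large \cite{BCD}. Theorem \ref{main} makes no claim of uniqueness for measure data.

A second question concerns the critical mass. For $\lambda=0$, the steady solution given after Theorem \ref{main} rules out decay. For $\lambda>0$ that example is not available, and one may ask whether every solution of \eqref{ks} with mass exactly $8\pi/\chi$ is bounded. Lemmas \ref{lower} and \ref{upper} both degenerate as $\delta\to0$, so a further argument would be needed.

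\begin{thebibliography}{99}
\small
\bibitem{Ar} D.~G.~Aronson, Non-negative solutions of linear parabolic equations, \textit{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.
\bibitem{BM} J.~Bedrossian, N.~Masmoudi, Existence, uniqueness and Lipschitz dependence for Patlak--Keller--Segel and Navier--Stokes in $\R^2$ with measure-valued initial data, \textit{Arch. Ration. Mech. Anal.} 214 (2014), 717--801.
\bibitem{BCD} P.~Biler, L.~Corrias, J.~Dolbeault, Large mass self-similar solutions of the parabolic-parabolic Keller--Segel model of chemotaxis, \textit{J. Math. Biol.} 63 (2011), 1--32.
\bibitem{BGK} P.~Biler, I.~Guerra, G.~Karch, Large global-in-time solutions of the parabolic-parabolic Keller--Segel system on the plane, arXiv:1401.7650.
\bibitem{BDP} A.~Blanchet, J.~Dolbeault, B.~Perthame, Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions, \textit{Electron. J. Differential Equations} 2006, No.~44.
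\bibitem{CC} V.~Calvez, L.~Corrias, The parabolic-parabolic Keller--Segel model in $\R^2$, \textit{Commun. Math. Sci.} 6 (2008), 417--447.
\bibitem{CM} K.~Carrapatoso, S.~Mischler, Uniqueness and long time asymptotics for the parabolic-parabolic Keller--Segel equation, \textit{Comm. Partial Differential Equations} 42 (2017), 291--345.
\bibitem{CEM} L.~Corrias, M.~Escobedo, J.~Matos, Existence, uniqueness and asymptotic behavior of the solutions to the fully parabolic Keller--Segel system in the plane, \textit{J. Differential Equations} 257 (2014), 1840--1878.
\bibitem{EVC} E.~Espejo, K.~Vilches, C.~Conca, Sharp condition for blow-up and global existence in a two species chemotactic Keller--Segel system in $\R^2$, \textit{European J. Appl. Math.} 24 (2013), 297--313.
\bibitem{HT} S.~He, E.~Tadmor, Multi-species Patlak--Keller--Segel system, arXiv:1903.02673.
\bibitem{Ho1} T.~Hosono, Global existence for the fully parabolic Keller--Segel system with critical mass on the plane, arXiv:2602.03768.
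\bibitem{Ho2} T.~Hosono, Boundedness of radial solutions to the parabolic-parabolic Keller--Segel system on the plane with subcritical mass, arXiv:2610.28230.
\bibitem{KW} D.~Karmakar, G.~Wolansky, On Patlak--Keller--Segel system for several populations: a gradient flow approach, \textit{J. Differential Equations} 267 (2019), 7483--7520.
\bibitem{KS} E.~F.~Keller, L.~A.~Segel, Initiation of slime mold aggregation viewed as an instability, \textit{J. Theoret. Biol.} 26 (1970), 399--415.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, \textit{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{Lin} K.~Lin, The fully parabolic multi-species chemotaxis system in $\R^2$, \textit{European J. Appl. Math.} (2024).
\bibitem{MLL} X.~Mao, M.~Liu, Y.~Li, Logarithmic energy--dissipation estimates for radial chemotaxis systems in critical dimensions, arXiv:2611.37285.
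\bibitem{Mi1} N.~Mizoguchi, Global existence for the Cauchy problem of the parabolic-parabolic Keller--Segel system on the plane, \textit{Calc. Var. Partial Differential Equations} 48 (2013), 491--505.
\bibitem{Mi2} N.~Mizoguchi, Finite-time blowup in Cauchy problem of parabolic-parabolic chemotaxis system, \textit{J. Math. Pures Appl.} 136 (2020), 203--238.
\bibitem{Na} T.~Nagai, Global existence and decay estimates of solutions to a parabolic-elliptic system of drift-diffusion type in $\R^2$, \textit{Differential Integral Equations} 24 (2011), 29--68.
\bibitem{NSY} T.~Nagai, T.~Senba, K.~Yoshida, Application of the Trudinger--Moser inequality to a parabolic system of chemotaxis, \textit{Funkcial. Ekvac.} 40 (1997), 411--433.
\bibitem{NSU} T.~Nagai, R.~Syukuinn, M.~Umesako, Decay properties and asymptotic profiles of bounded solutions to a parabolic system of chemotaxis in $\R^n$, \textit{Funkcial. Ekvac.} 46 (2003), 383--407.
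\bibitem{SS} T.~Senba, T.~Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, \textit{Adv. Differential Equations} 6 (2001), 21--50.
\bibitem{SW} I.~Shafrir, G.~Wolansky, Moser--Trudinger and logarithmic HLS inequalities for systems, \textit{J. Eur. Math. Soc.} 7 (2005), 413--448.
\bibitem{Sh} L.~S.~Shapley, Cores of convex games, \textit{Internat. J. Game Theory} 1 (1971), 11--26.
\bibitem{Wi} M.~Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, \textit{J. Math. Pures Appl.} 100 (2013), 748--767.
\bibitem{W} G.~Wolansky, Multi-components chemotactic system in the absence of conflicts, \textit{European J. Appl. Math.} 13 (2002), 641--661.
\end{thebibliography}

\end{document}
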